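\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\proof}[1]{\par\noindent{\it #1.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Partition functions at arbitrary particle numbers]
{Partition functions at arbitrary particle numbers and fields of
symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Schnack expressed the partition functions of ideal fermions
by those of $1,2,3,\ldots$ bosons. We show that for a system with $L$
levels the boson numbers need not be consecutive. Any $L$ bosonic
partition functions at one temperature determine the spectrum, and we
give the exact criterion for mixed bosonic and fermionic data. Any $L+2$
bosonic partition functions with coprime particle numbers yield all
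fermionic ones through universal rational formulae. For each $L\ge4$ we
find the sharp threshold: apart from finitely many sets of particle
numbers, such formulae exist if and only if the numbers are coprime and
there are at least $L+1$ of them.
\end{abstract}

\maketitle

\section{Introduction}

The canonical partition functions $Z_N^+$ and $Z_N^-$ of $N$ ideal bosons
and fermions are the complete and the elementary symmetric polynomials in
the Boltzmann factors of the one-particle levels. From this correspondence
Schmidt and Schnack \cite{SS} derived the relation
${\cal Z}^+(z){\cal Z}^-(-z)=1$ between the grand canonical partition
functions, and with it a polynomial formula for $Z_N^-$ in terms of
$Z_1^+,\ldots,Z_N^+$, and conversely. The correspondence has since been
applied to occupation numbers \cite{GGT}, to the removal of levels
\cite{BYD} and to product spectra \cite{Cha}. The conversion formula
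remains a recursion through all smaller particle numbers.

Suppose instead that the system has $L$ levels and that $Z_a^+$ is known,
at one temperature, only for $a$ in an arbitrary set $A$. When are the
fermionic partition functions determined, and when are they given by a
rational formula valid for all systems? We answer the first question
completely. We answer the second for every $L\ge4$, up to finitely many
sets $A$.

The closest earlier work concerns power sums, that is, one particle at
several temperatures. Kakeya \cite{Kak} found families of $L$ power sums
which generate the field of symmetric functions. Dvornicich and Zannier
proved that three power sums of coprime degrees generate it for $L=2$
\cite{DZ03}, and took up the problem for more variables in \cite{DZ09}.
Mel\'anov\'a, Sturmfels and Winter \cite{MSW} state generic recovery from
$L+1$ coprime power sums as a conjecture, and prove that any $L$ power
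sums determine $L$ positive numbers. These arguments exploit that a power
sum is a sum of functions of one variable, which $Z_a^+$ is not. For
complete symmetric polynomials the related question of regular sequences
was raised in \cite{CKW}. We are not aware of earlier results on the
fields generated by complete symmetric polynomials of arbitrary degrees.

Section 2 explains the idea with an example. Section 3 contains the
theorems on symmetric polynomials and their proofs, and section 4
translates them into statements on partition functions. Section 5 lists
what remains open.

\section{The basic idea}

As in \cite{SS}, let $b_a$ be the sum of all monomials of degree $a$ in
$x_1,\ldots,x_L$, and $f_j$ the sum of the square-free monomials of degree
$j$. Take $L=2$ and suppose that $b_2$ and $b_3$ are known, but $b_1=f_1$
is not. The recursion $b_a=f_1b_{a-1}-f_2b_{a-2}$ gives
\begin{equation}
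f_2=f_1^2-b_2,\qquad f_1^3-2b_2f_1+b_3=0 .
\end{equation}
There are three solutions. It will turn out that only one of them belongs
to positive $x_1,x_2$, so the data determine the spectrum, though not
rationally. If $b_4$ is known as well, we can use
$b_4=f_1b_3-f_1^2b_2+b_2^2$ to reduce the cubic equation to a linear one,
and find
\begin{equation}\label{example}
f_1=\frac{b_3\,(2b_2^2-b_4)}{b_2^3+b_2b_4-b_3^2}.
\end{equation}

In general a rational formula exists if the equations $b_a(y)=b_a(x)$,
$a\in A$, have no complex solutions $y$ for generic $x$ other than the
permutations of $x$. Our main observation is that the Hessian of any
linear combination of the $b_a$, taken at a critical point, is diagonal in
the variables $x_i$. For a second solution $y(x)$ it must be diagonal in
the $y_i$ too. With $L+2$ data there are enough such Hessians to force
each $y_i$ to depend on a single $x_j$, and this leaves only trivial
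solutions.

With $L+1$ data there is only one Hessian at each point, and a global
argument is needed. We first show that the algebraic function $y(x)$ has
neither poles nor branch points, so that it is a polynomial map on
symmetric functions. A comparison of degrees then replaces the missing
second Hessian.

\section{Symmetric polynomials}

\subsection{Notation and results}

Throughout, $L\ge2$, $\Lambda=L(L+1)/2$, and $A$ is a set of positive
integers with greatest common divisor $g$. We put $b_0=f_0=1$ and $b_a=0$
for $a<0$.

\begin{theorem}\label{thm1}
Let $J\subset\{1,\ldots,L\}$. The values $b_a$, $a\in A$, and $f_j$,
$j\notin J$, determine every $x\in(0,\infty)^L$ up to order if and only if
\begin{equation}\label{ballot}
|A\cap[k,\infty)|\ge|J\cap[k,\infty)|\qquad\mbox{for }k=1,\ldots,L.
\end{equation}
In particular, any $L$ of the $b_a$ determine $x$ up to order.
\end{theorem}

Let ${\cal F}=\CC(f_1,\ldots,f_L)$ be the \underline{symmetric field} and
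${\cal F}_A$ the subfield generated by the $b_a$, $a\in A$. Let
${\cal F}^{(g)}$ consist of those elements of ${\cal F}$ which are
invariant under $x\mapsto\zeta x$ whenever $\zeta^g=1$. Clearly
${\cal F}_A\subset{\cal F}^{(g)}$ and $[{\cal F}:{\cal F}^{(g)}]=g$.

\begin{theorem}\label{thm2}
\quad\par
\noindent{\rm(a)} If $|A|\ge L+2$, then ${\cal F}_A={\cal F}^{(g)}$.\par
\noindent{\rm(b)} If $L\ge4$, $|A|=L+1$ and the second largest element of
$A$ exceeds $\Lambda$, then ${\cal F}_A={\cal F}^{(g)}$.\par
\noindent{\rm(c)} If $|A|=L$ and ${\cal F}_A={\cal F}$, then
$\max A\le\Lambda$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $L\ge4$. For all but finitely many sets $A$,
\begin{equation}
{\cal F}_A={\cal F}\quad\Longleftrightarrow\quad
|A|\ge L+1\ \mbox{ and }\ g=1 .
\end{equation}
\end{corollary}

\subsection{Positive variables}

\proof{Proof of theorem \ref{thm1}}
The generating functions $B_x(z)=\sum b_a(x)z^a$ and
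$F_x(z)=\sum f_j(x)z^j$ satisfy $B_x(z)F_x(-z)=1$. Hence
$B_x-B_y=(F_y(-z)-F_x(-z))B_xB_y$, that is,
\begin{equation}\label{difference}
b_a(x)-b_a(y)=\sum_{j=1}^L(-1)^{j-1}\,b_{a-j}(x,y)\,[f_j(x)-f_j(y)],
\end{equation}
where $(x,y)$ is the list of all $2L$ variables.

Let $J=\{j_1<\ldots<j_r\}$. If (\ref{ballot}) holds, we can choose
$a_1<\ldots<a_r$ in $A$ with $a_i\ge j_i$. The Jacobi--Trudi identity
\cite[I.5]{Mac} gives
\begin{equation}\label{JT}
\det\big(b_{a_i-j_k}(x,y)\big)_{i,k\le r}=s_{\lambda/\mu}(x,y),
\end{equation}
with $\lambda_{r+1-i}=a_i-i$ and $\mu_{r+1-i}=j_i-i$. Here
$\mu\subset\lambda$, and the skew diagram has at most $L$ rows. The skew
Schur polynomial is therefore a non-empty sum of monomials, and is
positive for positive $x,y$. If $x$ and $y$ have the same data,
(\ref{difference}) forces $f_j(x)=f_j(y)$ for all $j$.

Now let (\ref{ballot}) fail for some $k$. Points with distinct positive
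$x_i$ form an open set in the real coordinates $f_j$. Vary only the $f_j$
with $j\in J$, $j\ge k$. The $b_a$ with $a<k$ do not change, and the
remaining $b_a$, $a\in A$, are fewer than the varied coordinates. By
invariance of domain the data map is not injective.
\qed

For $y=x$ and $J=\{1,\ldots,L\}$, (\ref{JT}) is, up to sign, the Jacobian
of $b_{a_1},\ldots,b_{a_L}$ with respect to $f_1,\ldots,f_L$. Thus any $L$
of the $b_a$ have non-zero Jacobian and are algebraically independent.

\subsection{Critical points}

From now on the variables are complex. We identify $\CC^L$ with the space
of monic polynomials
\begin{equation}
P(t)=\prod_{i=1}^L(t-x_i)=t^L+p_1t^{L-1}+\ldots+p_L,\qquad p_j=(-1)^jf_j .
\end{equation}
Tangent vectors are polynomials of degree less than $L$. When the roots
are distinct, a basis is given by
$\varepsilon_i=P/(t-x_i)=-\partial P/\partial x_i$. We write
$\lambda\cdot P$ for the polynomial with roots $\lambda x_i$, and put
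$|P|=\max_j|p_j|^{1/j}$. The notation $X\asymp Y$ means $X=O(Y)$ and
$Y=O(X)$.

Let $\langle\cdot\rangle$ denote the coefficient of $t^{-1}$ in the
expansion of a rational function at infinity, i.e.\ the sum of its finite
residues. Then $b_a=\langle t^{a+L-1}/P\rangle$. For finite $A$ and
$c\in\CC^A$ put
\begin{equation}
\Phi_c=\sum_{a\in A}c_ab_a,\qquad R_c=\sum_{a\in A}c_at^{a+L-1}.
\end{equation}
Let $V$ be the span of $1,t,\ldots,t^{L-1}$ and the $t^{a+L-1}$, $a\in A$.
Its dimension is $L+|A|$.

\begin{lemma}\label{crit}
$P$ is a critical point of $\Phi_c$ if and only if $R_c-r=P^2S$ for
polynomials $r,S$ with $\deg r<L$. The Hessian at $P$ is then
\begin{equation}\label{hess}
H(u,v)=2\langle Suv/P\rangle,\qquad\mbox{so that}\qquad
H(\varepsilon_i,v)=2S(x_i)v(x_i).
\end{equation}
\end{lemma}

\proof{Proof}
Write $R_c=P^2S+r$ with $\deg r<2L$. Then
$d\Phi_c(u)=-\langle ru/P^2\rangle$. This vanishes for all $u$ of degree
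less than $L$ exactly when $r/P^2=O(t^{-L-1})$, i.e.\ when $\deg r<L$.
The Hessian is $2\langle R_cuv/P^3\rangle$, and the term
$ruv/P^3=O(t^{-3})$ does not contribute.
\qed

Thus the linear relations among the differentials $db_a$ at $P$ correspond
bijectively to the elements of
\begin{equation}
{\cal T}(x)=\{T\in V:\ P^2\mbox{ divides }T\}.
\end{equation}
If the $x_i$ are distinct, $H$ is diagonal in the basis $\varepsilon_i$,
with entries $T''(x_i)/P'(x_i)$.

\begin{lemma}\label{grad}
For every $a\ge1$ we have
$\max_j|P|^j\,|\partial b_a/\partial p_j|\asymp|P|^a$ for $P\ne t^L$.
\end{lemma}

\proof{Proof}
By homogeneity and compactness it suffices to show that $db_a=0$ implies
$P=t^L$. Put $N=a+L-1$. By lemma \ref{crit}, $P^2$ divides $T=t^N-r$ with
$\deg r<L$. Hence $P$ divides $tT'-NT=Nr-tr'$, which has degree less than
$L$ and must vanish. As $N>\deg r$, this gives $r=0$, and so $P=t^L$.
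\qed

\begin{lemma}\label{desc}
Let $U$ be spanned by finitely many monomials and let
$k_1+\ldots+k_r\le\dim U$. The functionals $T\mapsto T^{(s)}(z_i)$,
$0\le s<k_i$, are independent on $U$ for distinct positive $z_i$, and
hence for generic complex $z_i$.
\end{lemma}

\proof{Proof}
Add positive points until $\sum k_i=\dim U$. By Descartes' rule of signs a
non-zero real element of $U$ has fewer than $\dim U$ positive zeros,
counted with multiplicity. So the real square matrix of the functionals is
invertible.
\qed

\subsection{The cases of $L+2$ and of $L$ polynomials}

Let $|A|\ge L$, so that ${\cal F}$ is a finite extension of ${\cal F}_A$.
By a \underline{partner} we mean the image
\begin{equation}
Q=\prod_{i=1}^L(t-y_i)=t^L+q_1t^{L-1}+\ldots+q_L
\end{equation}
of $P$ under an embedding of ${\cal F}$ into its algebraic closure which
fixes ${\cal F}_A$. Thus $Q$ is an algebraic function of $P$, and all its
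branches satisfy $b_a(Q)=b_a(P)$ for $a\in A$. Since $L$ of the $b_a$ are
local coordinates near generic $P$ and $Q$, each branch is generically a
local isomorphism, and satisfies $Q(\lambda\cdot P)=\lambda\cdot Q(P)$ for
$\lambda$ near $1$.

We call a partner \underline{trivial} if $Q=\zeta\cdot P$ for a constant
$\zeta$. Then $\zeta^g=1$. If all partners are trivial, then
$[{\cal F}:{\cal F}_A]=g$, and hence ${\cal F}_A={\cal F}^{(g)}$.
Differentiating the equations which link $x$ to a conjugate solution is a
device already used for power sums \cite{DZ03,Mon}.

\begin{lemma}\label{sep}
If on some open set each $\partial/\partial x_i$ is parallel to one of the
$\partial/\partial y_j$, then the partner is trivial.
\end{lemma}

\proof{Proof}
After shrinking the set and renumbering, $y_i$ depends on $x_i$ only. By
homogeneity $y_i=\lambda_ix_i$. Comparing the coefficients of $x_1^a$ and
$x_1^{a-1}x_i$ in $b_a(y)=b_a(x)$ gives $\lambda_i=\lambda_1$.
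\qed

\proof{Proof of theorem \ref{thm2}(a)}
A partner for $A$ is a partner for its subsets, so it suffices to prove
triviality for $|A|=L+2$. Then $\dim V=2L+2$. Let $x$ be generic and fix
$i$. There is a non-zero $T\in V$ with a triple zero at $x_i$ and double
zeros at the other $x_j$. By lemma \ref{desc}, $T''(x_j)\ne0$ for
$j\ne i$. The corresponding $\Phi_c$ therefore has a critical point at $P$
whose Hessian has the kernel $\CC\,\partial/\partial x_i$. The local
isomorphism $P\mapsto Q$ preserves $\Phi_c$, so this Hessian is also
diagonal in the coordinates $y_j$. A one-dimensional kernel of a diagonal
form is a coordinate axis. Now apply lemma \ref{sep}.
\qed

The next lemma adapts the classical residue estimate by which
hypersurfaces of high degree are shown to carry holomorphic volume forms.
We abbreviate $dp=dp_1\wedge\ldots\wedge dp_L$, and similarly for other
coordinates.

\begin{lemma}\label{vol}
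Let $(\tau,w)\in\CC\times\CC^{L-1}$ be local coordinates. Suppose that the
coefficients of $P(\tau,w)$ are meromorphic, holomorphic for $\tau\ne0$,
and not all holomorphic along $\tau=0$. If $b_n(P)$ is holomorphic, then
near generic $w$ we have $|P|\asymp|\tau|^{-\vartheta}$ with
$\vartheta>0$, and
\begin{equation}\label{volume}
dp=O(|P|^{\Lambda-n})\,\frac{d\tau}{\tau}\wedge dw .
\end{equation}
\end{lemma}

\proof{Proof}
Near generic $w$ each of the functions $p_j$ and
$\partial b_n/\partial p_j$ either vanishes identically or is comparable to
a power of $|\tau|$. By lemma \ref{grad} there is a $j$ with
$|\partial b_n/\partial p_j|\asymp|P|^{n-j}$. We have
\begin{equation}
dp=\pm\Big(\frac{\partial b_n}{\partial p_j}\Big)^{-1}
db_n\wedge\bigwedge_{i\ne j}dp_i .
\end{equation}
The operators $\tau\,\partial/\partial\tau$ and $\partial/\partial w_k$ do
not raise the order of a pole. In the basis $d\tau/\tau,dw_k$ the form
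$db_n$ is therefore bounded, and $dp_i$ is $O(|P|^i)$. The exponents add up
to $(j-n)+(\Lambda-j)$.
\qed

\proof{Proof of theorem \ref{thm2}(c)}
Suppose that $n=\max A>\Lambda$ and that the $p_j$ are rational functions
of the independent variables $z_a=b_a$. Give $z_a$ the weight $a$. The
Jacobian $\det(\partial p/\partial z)$ is a non-zero rational function of
weight $\Lambda-\sum_Aa<0$. It must therefore have a pole along some
hypersurface. Near a generic point of this hypersurface choose coordinates
$(\tau,w)$ in which it is given by $\tau=0$. If $P$ is holomorphic there,
so is the Jacobian. Otherwise (\ref{volume}) shows that the Jacobian is
$o(1/|\tau|)$. In neither case does it have a pole, a contradiction.
\qed

\subsection{The case of $L+1$ polynomials}

Now let $L\ge4$ and $|A|=L+1$, and let $m<n$ be the two largest elements
of $A$. Then $\dim V=2L+1$, and ${\cal T}(x)\ne0$ for every $x$. The
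following lemma rests on the classical technique of differentiating a
family of multitangent hyperplanes, which goes back to Terracini; see
\cite{CC,BC}. The hyperplanes here are the elements of ${\cal T}(x)$, and
they are tangent to a monomial curve.

\begin{lemma}\label{codim}
Each of the following conditions defines an algebraic set of codimension
at least two in the space of the $x$:\par
\noindent{\rm(i)} $\dim{\cal T}(x)\ge2$;\par
\noindent{\rm(ii)} ${\cal T}(x)$ contains a $T\ne0$ with $c_m=c_n=0$;\par
\noindent{\rm(iii)} ${\cal T}(x)$ contains a $T=P^2S\ne0$ with
$S(x_1)=S(x_2)=0$.
\end{lemma}

\proof{Proof}
Suppose that one of the conditions holds on an irreducible hypersurface
$D$. By lemma \ref{desc} none of them holds at a point with positive
coordinates, distinct or not. So $D$ is not a hyperplane $x_i=x_j$, and its
generic point has distinct coordinates. We work on a small open piece of
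$D$ on which all ranks that occur are constant. Denote by
$\delta_i,\delta_i',\delta_i''$ the functionals $T(x_i),T'(x_i),T''(x_i)$
on $V$.

We shall use the following fact three times.
\begin{quote}
$(*)$ Let $0\ne T(x)\in{\cal T}(x)$ depend holomorphically on $x\in D$.
At a generic point, $T$ and its first derivatives along $D$ span a space of
dimension $L$. This space is annihilated by every $\delta_i$, and also by
$\delta_i'$ if $T''(x_i)=0$ along $D$.
\end{quote}
Indeed, the $x_i$ are zeros of $T(x)$, so the map from $D$ to the
projective space of $V$ has finite fibres and generic rank $L-1$. The
second assertion follows by differentiating $T(x_i)=0$ and $T'(x_i)=0$.

(ii) The space in $(*)$ lies in a subspace of $V$ of dimension $2L-1$ which
contains all polynomials of degree less than $L$. On this subspace the
$\delta_i$ are independent. Hence $L\le L-1$, a contradiction.

(i) The condition means that there is a non-trivial relation
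\begin{equation}\label{rel}
\sum_i(\alpha_i\delta_i+\beta_i\delta_i')=0 ,
\end{equation}
whose coefficients we may take holomorphic along $D$. Let $K$ be the set of
indices of the variables which occur in the equation of $D$. We claim that
(\ref{rel}) involves exactly the indices in $K$.

If $j\in K$, the $x_i$ with $i\ne j$ are algebraically independent on $D$,
so lemma \ref{desc} applies to them. Hence (\ref{rel}) must involve $j$.
If $i\notin K$, we can vary $x_i$ within $D$ while the other coordinates
stay fixed. The common kernel of the other $2L-2$ functionals contains two
independent polynomials, and their Wronskian is non-zero at generic $x_i$.
Hence $\alpha_i=\beta_i=0$. This proves the claim.

Let $I=\{i\in K:\beta_i\ne0\}$. By Hermite interpolation, at most $L$ of the
functionals $\delta_i$ $(i\in K)$ and $\delta_i'$ $(i\in I)$ are always
independent, provided that $\delta_i$ is included whenever $\delta_i'$ is.
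Since the whole family is dependent,
\begin{equation}\label{five}
|K|+|I|\ge L+1\ge5 .
\end{equation}
The span $W_1$ of this family has dimension at most $|K|+|I|-1$.
Differentiating (\ref{rel}) along a tangent vector $\xi$ of $D$ gives
\begin{equation}
\sum_{i\in K\setminus I}\alpha_i\xi_i\delta_i'
+\sum_{i\in I}\beta_i\xi_i\delta_i''\ \in\ W_1 .
\end{equation}
The coefficients $\alpha_i,\beta_i$ appearing here are non-zero, and the
vectors $(\xi_i)_{i\in K}$ fill a hyperplane of $\CC^K$. So the span $W_2$
of $\delta_i,\delta_i'$ $(i\in K)$ and $\delta_i''$ $(i\in I)$ exceeds
$W_1$ by at most one dimension:
\begin{equation}\label{W2}
\dim W_2\le|K|+|I|\le2L .
\end{equation}
Omitting an index $j\in K$ and applying lemma \ref{desc}, we obtain
\begin{equation}\label{count}
2(|K|-1)+|I\setminus\{j\}|\le|K|+|I| .
\end{equation}
If $I\ne K$, choose $j\notin I$. Then $|K|\le2$ and $|I|\le1$, contrary to
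(\ref{five}). Hence $I=K$, and (\ref{five}) and (\ref{count}) give $|K|=3$.

Since $I=K$ for every non-trivial relation, (\ref{rel}) is unique up to a
factor: from two independent relations one could eliminate a $\beta_i$.
By (\ref{W2}), $\dim W_2\le6$. There is thus a $T\ne0$ annihilated by $W_2$
and by the $2(L-3)$ functionals $\delta_i,\delta_i'$ with $i\notin K$. For
this $T$ the space in $(*)$ is annihilated by all $\delta_i$ and by three
of the $\delta_i'$. These $L+3$ functionals have rank at least $L+2$. Hence
$L\le(2L+1)-(L+2)$, a contradiction.

(iii) By (i) the $2L$ functionals $\delta_i,\delta_i'$ are independent at a
generic point of $D$. The space in $(*)$ is annihilated by $L+2$ of them,
which gives the same contradiction.
\qed

\proof{Proof of theorem \ref{thm2}(b)}
Let $c_a(P)$ be the signed maximal minors of the matrix
$(\partial b_a/\partial p_j)$, so that $\sum_ac_a\,db_a=0$. The polynomial
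$c_a$ is homogeneous in $x$ of degree $\Sigma-a-\Lambda$, where
$\Sigma=\sum_Aa$. By lemma \ref{codim}(i), the map $b_A=(b_a)_{a\in A}$ is
an immersion outside a set of codimension two. By (i) and (ii), $c_m$ and
$c_n$ have no common factor. Let $Q$ be a partner.

\medskip\noindent
{\it Step 1: $Q$ is a polynomial function of $P$ with constant Jacobian.}
The Jacobian $\rho=dq/dp$ is a non-zero algebraic function of $P$ and is
invariant under scaling. Let $D$ be any irreducible hypersurface in the
space of the $P$. Near a generic point choose coordinates $(\pi,w)$ with
$D=\{\pi=0\}$. By Puiseux's theorem each branch of $Q$ is meromorphic in
$(\tau,w)$, where $\pi=\tau^k$ for some $k\ge1$. There are two cases.

Suppose first that the branch is bounded, hence holomorphic in $(\tau,w)$.
The map $w\mapsto b_A(Q(0,w))=b_A(P(0,w))$ has generic rank $L-1$, so the
same is true of $w\mapsto Q(0,w)$. Consequently $b_A$ is an immersion at
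$Q(0,w)$ for generic $w$. Near such a point $Q$ is a holomorphic function
of $L$ of the values $b_a(Q)=b_a(P)$. Thus $Q$ and $\rho$ are holomorphic
functions of $P$ across $D$.

Suppose next that the branch is unbounded. As $P\mapsto Q$ is generically a
local isomorphism preserving the $b_a$, the relation
$\sum_ac_a(P)\,db_a=0$ also holds among the differentials at $Q$. Lemma
\ref{grad} gives $|c_n||Q|^n=O(|Q|^m)$, so $c_n$ vanishes on $D$. Then
$c_m$ does not vanish at the generic point of $D$, and the same lemma gives
\begin{equation}
|Q|^m=O\big(|c_n||Q|^n+|Q|^{m-1}\big).
\end{equation}
Since $c_n=O(|\tau|^k)$, it follows that $|\tau|^{-k}=O(|Q|^{n-m})$. The
form $dp$ is a non-vanishing multiple of $\tau^k(d\tau/\tau)\wedge dw$.
Applying lemma \ref{vol} to $Q$, we find
\begin{equation}\label{decay}
\rho=O\big(|Q|^{\Lambda-n}|\tau|^{-k}\big)=O\big(|Q|^{\Lambda-m}\big).
\end{equation}
Because $m>\Lambda$, this branch of $\rho$ tends to zero.

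In both cases $\rho$ is bounded. The coefficients of its minimal polynomial
over ${\cal F}$ are therefore rational functions without poles, i.e.\
polynomials. Being invariant under scaling, they are constants. So $\rho$
is a non-zero constant, and by (\ref{decay}) the unbounded case never
occurs.

All branches of $Q$ thus extend holomorphically across the generic point of
every hypersurface. The fundamental group of the complement of a
hypersurface in $\CC^L$ is generated by loops around its components. Hence
$Q$ has trivial monodromy and is a rational function of $P$. Having no
poles, it is a polynomial map $Q=\sigma(P)$, with $q_j$ homogeneous of
degree $j$ in $x$. Since $\rho$ is constant, $(d\sigma)^{-1}$ has
polynomial entries as well.

\medskip\noindent
{\it Step 2: $Q$ is trivial.}
Apply lemma \ref{crit} with $c$ held fixed at the value $c(P)$. The
resulting $S$ is the quotient of $R_c$ by the monic polynomial $P^2$. It is
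therefore a polynomial in $t$ and $x$, homogeneous of degree
$\Sigma-\Lambda-L-1$. From $n>m>\Lambda$ we get
$\Sigma\ge L(L-1)/2+2\Lambda+3$, and so
\begin{equation}\label{degS}
\deg S\ge L^2-L+2>L .
\end{equation}
By lemma \ref{codim}(i) and (iii), and by symmetry, the polynomials
$S(x_i)$ and $S(x_j)$ in $\CC[x]$ are non-zero and coprime for $i\ne j$.

Let $M_P$ be multiplication by $t$ modulo $P$, acting on the tangent space
at $P$. Its eigenvectors are the $\varepsilon_i$, with eigenvalues $x_i$.
By (\ref{hess}) it is symmetric with respect to the Hessian of any $\Phi_c$
which is critical at $P$. The same holds for $M_Q$ at $Q$. Since
$\Phi_c\circ\sigma=\Phi_c$, the operator
\begin{equation}
\widetilde M=(d\sigma)^{-1}M_Q\,d\sigma
\end{equation}
is symmetric with respect to the Hessian $H$ at $P$.

Put $\varphi_i(t)=\widetilde M\varepsilon_i$. This is a polynomial in $t$
and $x$, homogeneous of total degree $L$: the vector $\varepsilon_i$ has
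total degree $L-1$, the maps $(d\sigma)^{\pm1}$ preserve the total degree,
and $M_Q$ raises it by one. By (\ref{hess}) the symmetry of $\widetilde M$
reads
\begin{equation}
S(x_j)\,\varphi_i(x_j)=S(x_i)\,\varphi_j(x_i).
\end{equation}
For $j\ne i$, coprimality shows that $S(x_i)$ divides $\varphi_i(x_j)$, and
(\ref{degS}) forces $\varphi_i(x_j)=0$. As $\varphi_i$ has degree less than
$L$ in $t$, it is a multiple of $\varepsilon_i$. Thus
$d\sigma(\varepsilon_i)$ is an eigenvector of $M_Q$. At generic points this
means that $\partial/\partial x_i$ is parallel to some
$\partial/\partial y_j$, and lemma \ref{sep} completes the proof.
\qed

\proof{Proof of corollary \ref{cor}}
If $|A|<L$ or $g>1$, then ${\cal F}_A\ne{\cal F}$. Part (c) leaves only
finitely many exceptions with $|A|=L$, and part (a) leaves none with
$|A|\ge L+2$.

For $|A|=L+1$ write $A=A'\cup\{n\}$ with $n=\max A$. By part (b) only the
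finitely many sets $A'\subset\{1,\ldots,\Lambda\}$ need to be considered.
Each such $A'$ has finitely many partners. By the proof of part (a), a
non-trivial one preserves $b_n$ for at most one $n\notin A'$. So for all
but finitely many $n$, every partner for $A'\cup\{n\}$ is trivial.
\qed

\section{Partition functions}

Consider a one-particle Hamiltonian with eigenvalues $E_1,\ldots,E_L$,
repeated according to degeneracy, at an inverse temperature $\beta>0$. The
dictionary of \cite{SS} is
\begin{equation}
x_\ell=e^{-\beta E_\ell},\qquad Z_N^+=b_N(x),\qquad Z_N^-=f_N(x).
\end{equation}
Physical spectra correspond to positive $x$, and $L$ is regarded as known.

Theorem \ref{thm1} then says that the values $Z_a^+(\beta)$ for any $L$
distinct particle numbers fix the energy levels, degenerate or not. They
consequently fix all $Z_N^\pm$ at all temperatures. For mixed data,
condition (\ref{ballot}) has a simple meaning. Each missing fermionic value
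$Z_j^-$ must be replaced by its own bosonic value $Z_a^+$ with $a\ge j$,
and any such replacement is sufficient. The symmetry between the two
statistics in the formulae of \cite{SS} is lost at this point. There are
infinitely many choices of $L$ bosonic values, whereas purely fermionic
data must include all of $Z_1^-,\ldots,Z_L^-$.

Theorem \ref{thm2} concerns formulae. Let $A$ satisfy the hypothesis of
part (a) or (b), and let $1\le N\le L$. Since $f_N\in{\cal F}^{(g)}$
precisely when $g$ divides $N$, this divisibility is necessary and
sufficient for an identity
\begin{equation}\label{formula}
Z_N^-(\beta)=\frac{U\big(Z_a^+(\beta):a\in A\big)}
{W\big(Z_a^+(\beta):a\in A\big)}
\end{equation}
with polynomials $U,W$ depending only on $L$, $A$ and $N$. The denominator
is non-zero for generic spectra. After multiplication by it the identity
holds for every $L$-level system at every temperature. It is a linear
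condition with rational coefficients on $U$ and $W$, so these polynomials
can be chosen with integer coefficients.

Equation (\ref{example}) is the simplest instance: together with
$Z_2^-=(Z_1^+)^2-Z_2^+$ it gives the fermionic partition functions of a
two-level system from those of two, three and four bosons. For a larger
example, the partition functions of $11$, $20$, $35$, $100$ and $1000$
bosons on four levels yield all fermionic ones rationally. By part (c), no
four of these five do.

The formula of \cite{SS} needs only $L$ values, those with
$A=\{1,\ldots,L\}$. Part (c) shows that this is one of finitely many such
cases. It is not the only one. Let $|A|=L$ and
\begin{equation}
\{1,\ldots,r\}\subset A\subset\{1,\ldots,2r+1\}.
\end{equation}
Then $f_1,\ldots,f_r$ are known from $b_1,\ldots,b_r$. The remaining $b_a$
are affine functions of $f_{r+1},\ldots,f_L$, because a product of two of
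these has degree at least $2r+2$. The determinant of this linear system is
non-zero by (\ref{JT}), so ${\cal F}_A={\cal F}$. The exceptional sets in
corollary \ref{cor} therefore cannot be dispensed with.

\section{Concluding remarks}

The conversion from bosons to fermions does not depend on a chain of
consecutive particle numbers. For physical spectra it needs any $L$ bosonic
values. For a rational formula, when $L\ge4$ and apart from finitely many
cases, it needs exactly one value more, together with coprimality. The
additional value serves to eliminate the unphysical solutions of the first
$L$ equations.

Three questions remain. First, we know no coprime set with $|A|=L+1$ for
which a rational formula fails. Our proof leaves finitely many candidates
for each $L\ge4$, since (\ref{decay}) requires $m>\Lambda$. Second, for
$L=2$ and $L=3$ we have proved the general rational statement only with
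$L+2$ values, since lemma \ref{codim} uses $L\ge4$. Third, we have bounded,
but not classified, the sets of exactly $L$ particle numbers which admit a
rational formula.

\end{document}
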